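\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ord}[1]{{\mathcal O}(#1)}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\be}{\bm\varepsilon}
\newcommand{\w}{\bm w}
\newcommand{\Imag}{\operatorname{Im}}
\begin{document}

\title{Real photon emission and excited baryon states in the target normal
single-spin asymmetry of inclusive electron-nucleon scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $1/N_c$ calculation of the inclusive target normal single-spin asymmetry is extended beyond
two-photon exchange with $N$ and $\Delta$ states. Real photon emission is shown to drop out of the
inclusive asymmetry at $\ord{\alpha^3}$, for any hadron structure. It cancels a three-particle cut
of the virtual amplitude that existing calculations leave out. Near the $\Delta$ threshold each of
the two is as large as the whole inelastic contribution. For momenta $\ord{N_c^0}$ the complete
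next-to-leading order expression is then derived. It contains all $N^*$ and meson-baryon states,
intermediate and final, and needs no form factors between excited states. It also contains recoil
and quadrupole terms. Analytic results are given for dipole excitations and for recoil. A threshold
law shows that the $\pi N$ continuum enters the combined chiral and $1/N_c$ expansion at first
order, one order earlier than previously estimated.
\end{abstract}
\maketitle

\section{Introduction}

In the scattering of unpolarized electrons, one-photon exchange (OPE) gives an inclusive cross
section that does not depend on the nucleon spin \cite{ChristLee}. A dependence on the spin
component normal to the scattering plane first appears at $\ord{\alpha^3}$. This target
single-spin asymmetry (TSSA) is therefore a direct probe of two-photon exchange (TPE)
\cite{Barut,DeRujula}, and measurements with electrons and positrons are under discussion
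\cite{Grauvogel,Weiss26}.

The elastic TSSA has been computed with empirical $\pi N$ amplitudes \cite{PV} and resonance
couplings \cite{Ahmed}. The inclusive TSSA is harder, because it involves currents between excited
states. Goity, Weiss and Willemyns obtained these currents for $N$ and $\Delta$ from the $1/N_c$
expansion. They worked first at leading order (LO) \cite{GWW1} and then added the charge and
isoscalar magnetic currents at next-to-leading order (NLO) \cite{GWW2}. Theirs is the current
prediction in the resonance region \cite{Weiss26}.

Three contributions lie outside that calculation. The first is real photon emission. It has been
treated as a separate source of asymmetry since the work of Cahn and Tsai \cite{CahnTsai,ASW}, and
Ref.~\cite{GWW2} poses its calculation as an open problem. The second comes from $N^*$ states,
which are recognized there to be of NLO. The third is the $\pi N$ continuum, which is estimated
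there to be of second order at low energies.

All three are treated here. Real emission is shown to cancel exactly in the inclusive TSSA. It is
also calculated, because it matters when events with a photon are rejected. The NLO contribution of
the whole excitation spectrum is reduced to a correlation function of two currents. The $\pi N$
term is evaluated at threshold and found to be of first order.

Section~\ref{sec:methods} fixes the notation and states the large-$N_c$ input.
Section~\ref{sec:calc} derives the cancellation and the NLO cross section.
Section~\ref{sec:results} gives analytic results and compares them with Ref.~\cite{GWW2}.
Section~\ref{sec:disc} discusses their consequences and limits. The appendices contain the angular
integrals and the radiative amplitude.

\section{Methods}
\label{sec:methods}

\subsection{Spin dependence and electron currents}

In the center-of-mass (CM) frame the initial, intermediate and final electrons have momenta
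$k_a\bm n_a$, with $a=i,n,f$ and $k_i\equiv k$. The electron mass is neglected. For scattering angle
$\theta$ define
\begin{equation}
s=\sin\frac\theta2,\qquad c=\cos\frac\theta2,\qquad \ell=-\frac{\log s^2}{c^2},\qquad
\bm e_N=\frac{\bm n_i\times\bm n_f}{\sin\theta}.
\end{equation}
For nucleon polarization $\bm a$ the cross section is
$d\sigma/d\Omega=\sigma_U+\bm a\cdot\bm e_N\,\sigma_N$, and $A_N=\sigma_N/\sigma_U$. The two
nucleon spin averages are $\br{O}_U=\frac12{\rm Tr}\,O$ and
$\br{O}_N=\frac12{\rm Tr}(\bm\sigma\cdot\bm e_N\,O)$.

Reflection in the scattering plane reverses the electron helicity and preserves the normal spin, so
it suffices to treat positive helicity. Let $\chi_a$ be the unit Pauli spinor along $\bm n_a$, and
$\tilde\chi_a=(-\chi_{a2}^*,\chi_{a1}^*)$. Define
\begin{equation}
j^\mu_{ba}=\chi_b^\dagger(1,\bm\sigma)\chi_a,\qquad
\br{ab}=\tilde\chi_a^\dagger\chi_b,\qquad
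\be_a=\tilde\chi_a^\dagger\bm\sigma\chi_a .
\end{equation}
These satisfy $\be_a\cdot\be_b=-2\br{ab}^2$ and $\be_a\cdot\be_b^*=2(\chi_b^\dagger\chi_a)^2$. The
photon exchanged in the step $a\to b$ has momentum $\bm q=k_a\bm n_a-k_b\bm n_b$ and virtuality
$Q^2=4k_ak_b|\br{ab}|^2$. The OPE scattering amplitude is
\begin{equation}
f_{ba}=\frac{\alpha V_{ba}}{2\sqrt{k_ak_b}},\qquad
V_{ba}=\frac{j^0_{ba}\,\rho_{ba}-\bm j_{ba}\cdot\bm J_{ba}}{|\br{ab}|^2}.
\label{V}
\end{equation}
Here $(\rho,\bm J)$ is the covariantly normalized hadronic current divided by $2E_{\rm cm}$. For a
static target it is the Fourier transform of the current density.

\subsection{$1/N_c$ expansion}

The standard description of large-$N_c$ baryons is taken as input \cite{Witten,DJM,Goity05,DPV}.
A state with excitation energy $\ord{N_c^0}$ is the product of a rotor state and a Fock state of
intrinsic modes, which are quark excitations or mesons. The modes have energies $\ord{N_c^0}$, and
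rotational energies are $\ord{N_c^{-1}}$. The mode vacuum gives the multiplet of $N$ and $\Delta$.
The current has the expansion
\begin{equation}
J=J^{(0)}+J^{(1)}+J^{(2)}+\dots,\qquad J^{(p)}=\ord{N_c^{1-p/2}}.
\label{counting}
\end{equation}
The classical current $J^{(0)}$ depends only on the orientation of the rotor. The term $J^{(1)}$
creates or destroys one mode, with coefficients that depend on the orientation.

Within the ground multiplet, the Breit-frame current through $\ord{N_c^0}$ is
\begin{align}
\bm J&=-i\bm q\times\bm\mu,\qquad
\mu^j=2\mu_S(Q^2)\,S^j+\frac{12}{N_c+2}\,\mu_V(Q^2)\,G^{j3},\nonumber\\
\rho&=\tfrac12G_E^S+G_E^V I^3
+\frac{G_Q}{N_c}\left(q^jq^l-\tfrac13\delta^{jl}\bm q^2\right)\{S^j,G^{l3}\}.
\label{ground}
\end{align}
Here $S^j$, $I^a$ and $G^{ja}$ are the $SU(4)$ generators. In terms of the Sachs form factors,
$G_E^{S,V}=G_E^p\pm G_E^n$ and $\mu_{S,V}=(G_M^p\pm G_M^n)/4m_N$. The quadrupole term is
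$\ord{N_c^0}$ \cite{BHL,JJM}. For $|\bm q|=\ord{N_c^0}$ it is thus of the same order as the charge.

At LO, $X^j=4G^{j3}/N_c$ is a unit vector with commuting components, and $J^{(0)}$ is the magnetic
current with $\bm\mu=3\mu_VF(Q^2)\bm X$. Here and below $\mu_V\equiv\mu_V(0)$ and $F(0)=1$. In a
nucleon with $\tau=2I_3$ the vector $\bm X$ has the distribution $(1+\tau\,\bm a\cdot\bm X)/4\pi$.
Even powers of $\bm X$ do not contribute to $\br{\cdots}_N$, and \cite{GWW1}
\begin{equation}
\br{X^j}_N=\frac\tau3 e_N^j,\qquad
\br{X^jX^lX^m}_N=\frac{\tau}{15}\left(\delta^{jl}e_N^m+\delta^{jm}e_N^l+\delta^{lm}e_N^j\right).
\label{Xav}
\end{equation}

\section{Calculation}
\label{sec:calc}

\subsection{Kinematic regimes and vertices}

The regimes are those of Ref.~\cite{GWW2}. Regimes I and II lie below and above the $\Delta$
threshold, with $k$, $m_\pi$ and $1/N_c$ all counted as $\ord{\xi}$ \cite{xi}. In regime III,
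$k$ and $m_\pi$ are $\ord{N_c^0}$. Each new term is needed only at its own leading order. The target
is therefore static in the explicit evaluations, except in Sec.~\ref{sec:recoil}.

Let $\bm n_a$ and $\bm n_b$ enclose the angle $\vartheta$, with unit bisector $\bm m$ and unit
normal $\bm y$. For real spinors one has $\br{ab}=\sin\frac\vartheta2$,
$j^0=\cos\frac\vartheta2$, $\bm j=\bm m+i\bm y\sin\frac\vartheta2$, and
$\be_a=\bm y\times\bm n_a+i\bm y$. A magnetic dipole has $\bm J=-i\bm q\times\bm\mu$. An electric
dipole has $\rho=i\bm q\cdot\bm d$ and $\bm J=i(k_a-k_b)\bm d$. Substitution in Eq.~(\ref{V}) gives
\begin{equation}
V^{M1}_{ba}=-\bm\mu\cdot\w_{ba},\qquad
V^{E1}_{ba}=-i\,\bm d\cdot\w_{ba}\big|_{k_b\to-k_b},\qquad
\w_{ba}=\frac{k_a\be_a}{\br{ab}}-\frac{k_b\be_b^*}{\br{ab}^*}=\w_{ab}^* .
\label{w}
\end{equation}
Both sides transform alike under a change of spinor phases, so Eq.~(\ref{w}) holds in general. The
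$E1$ excitation and de-excitation of a level thus follow from the $M1$ case. One reverses, in these
two vertices, the sign of the electron energy that accompanies the excited level.

\subsection{Spin-dependent cross section and real photon emission}
\label{sec:cancel}

The first result uses only unitarity, time reversal and rotational invariance. \emph{If only the
electron is detected, the complete $\ord{\alpha^3}$ spin-dependent cross section, real photon
emission included, is}
\begin{equation}
\sigma_N=-\frac{\alpha^3}{4k^2}\sum_{f,n}\int\frac{d\Omega_n}{4\pi}\,
\Imag\br{V_{if}V_{fn}V_{ni}}_N .
\label{master}
\end{equation}
\emph{The sums run over on-shell hadronic states without photons, and the equation holds separately
for each final electron energy.} For continuum states the sums include $\int dM^2/2\pi$ and the
invariant phase space. In the same notation $\sigma_U=(\alpha^2/4k^2)\sum_f\br{V_{if}V_{fi}}_U$.

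To derive this, let $\mathcal S=e^{i\Phi}$ be the electromagnetic scattering operator in the
interaction picture that treats the strong interaction exactly. The operator $\Phi=\sum_p\Phi_p$ is
Hermitian, with $\Phi_p=\ord{e^p}$. Small photon and electron masses serve as regulators. Let $\Pi$
count the electrons in a small cell around $k_f\bm n_f$, so that $\Pi|i\rangle=0$. The inclusive
rate is $\br{\mathcal S^\dagger\Pi\mathcal S}$.

Consider time reversal combined with a rotation by $\pi$ about $\bm e_N$. It preserves $\Pi$ and the
initial momenta, reverses the normal spin, and turns $\mathcal S$ into $\mathcal S^\dagger$. The
spin-dependent rate is therefore
\begin{equation}
\tfrac12\br{\mathcal S^\dagger\Pi\mathcal S-\mathcal S\Pi\mathcal S^\dagger}
=-i\br{[\Phi,\Pi]}+\frac i6\br{[\Phi,[\Phi,[\Phi,\Pi]]]}+\ord{\Phi^5}
=\frac i2\br{\Phi\,[\Pi,\Phi]\,\Phi}+\ord{\Phi^5}.
\label{comm}
\end{equation}

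A free electron cannot emit or absorb a real photon, so $[\Pi,\Phi_1]=0$. The initial nucleon cannot
emit one either, so $\Phi_1|i\rangle=0$. Terms with five or more factors of $\Phi$ are then beyond
$\ord{e^6}$, and each of the three factors in Eq.~(\ref{comm}) begins at $\ord{e^2}$. The
$\ord{e^6}$ term is
\begin{equation}
\frac i2\br{\Phi_2[\Pi,\Phi_2]\Phi_2}=-\Imag\br{\Phi_2\Pi\Phi_2\Phi_2}.
\end{equation}
The state $\Phi_2|i\rangle$ contains one electron and hadrons. Between such states, only the OPE part
of $\Phi_2$ fails to commute with $\Pi$. Inserting the phase space gives
\begin{equation*}
\sigma_N=-\sum_{f,n}\frac{2k_fk_n}{k}\int\frac{d\Omega_n}{4\pi}\Imag\br{f_{if}f_{fn}f_{ni}}_N,
\end{equation*}
which is Eq.~(\ref{master}). This integral is infrared and collinear finite \cite{ASW}, so the
regulators can be removed.

Real emission does not vanish by itself. Let $P$ project on states containing a photon.
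Equation~(\ref{comm}) also holds with $\Pi P$ or $\Pi(1-P)$ in place of $\Pi$, and these do not
commute with $\Phi_1$. At $\ord{e^6}$ they give the extra terms
$\pm\Imag\br{\Phi_2\Phi_1\Pi P\Phi_3}$. Events with and without a photon thus have the
spin-dependent cross sections
\begin{equation}
\sigma_N^\gamma\qquad\text{and}\qquad\sigma_N^{{\rm no}\,\gamma}=\sigma_N-\sigma_N^\gamma .
\label{split}
\end{equation}

The part of $\sigma_N^\gamma$ that is odd in the electron charge is the interference of the
Bethe-Heitler and virtual Compton amplitudes. Its partner in $\sigma_N^{{\rm no}\,\gamma}$ is a
three-particle cut of the TPE amplitude, such as $eN\to e\gamma N\to e\Delta$. In this cut a
Bethe-Heitler photon is reabsorbed by the hadrons. The two cancel because rescattering among
unobserved particles cannot change the electron yield. The same principle underlies the Christ-Lee
theorem \cite{ChristLee} and the $CPT$ constraints on decay asymmetries \cite{Wolfenstein}.

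For the $\Delta$, with $\omega=k-k_f=m_\Delta-m_N$, Appendix~\ref{app:BH} gives the charge-odd part
as
\begin{align}
\sigma_N^\gamma&=\frac{\alpha^3}{4k^2}\Imag\br{V_{if}\,C_{fi}}_N,\nonumber\\
C_{fi}&=-2\omega\int\frac{d\Omega_g}{4\pi}\left[
k\,\frac{(\bm\mu_{\Delta N}\cdot\be_g)(\be_i\cdot\bm{\mathcal F}_-)}{\br{ig}\br{gf}}
-k_f\,\frac{(\bm\mu_{\Delta N}\cdot\be_g^*)(\be_f^*\cdot\bm{\mathcal F}_+)}{\br{ig}^*\br{gf}^*}
\right].
\label{C}
\end{align}
Here $\bm n_g$ is the photon direction and $\bm\mu_{\Delta N}$ is the transition moment at $Q^2=0$.
The fields $\bm{\mathcal F}_\pm=(\bm q'\rho\pm i\bm q'\times\bm J)/\bm q'^2$ contain the elastic
nucleon current at $\bm q'=k\bm n_i-k_f\bm n_f-\omega\bm n_g$. Equation~(\ref{C}) holds in regimes II
and III for arbitrary form factors.

\subsection{Excited states at next-to-leading order}

In regime III, insert Eq.~(\ref{counting}) in Eq.~(\ref{master}). Three factors of $J^{(0)}$ give the
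LO term, which is $\ord{N_c^3}$. A single $J^{(1)}$ has no expectation value in the mode vacuum, so
there is no term $\ord{N_c^{5/2}}$. At $\ord{N_c^2}$ there are two kinds of terms.

The first kind has two factors of $J^{(0)}$ and one of $J^{(2)}$. Since $J^{(0)}$ does not change the
modes, all states then belong to the ground multiplet and Eq.~(\ref{ground}) applies. Recoil and
mass-splitting corrections to the LO term are also of this kind.

The second kind has one $J^{(0)}$ and two factors of $J^{(1)}$, which create and destroy the same
mode. Define
\begin{equation}
V^0_{ba}=-3\mu_VF(Q^2)\,\bm X\cdot\w_{ba},\qquad
[V'V]_\omega=\sum_\nu\delta(\omega-\omega_\nu)\br{0|V'|\nu}\br{\nu|V|0},
\end{equation}
where $\nu$ labels the modes. Both are functions of the orientation, so they commute. Rotational
energies can be neglected here, and the rotor states are summed by closure. The classical vertex can
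occupy any of the three positions:
\begin{equation}
\sigma_N^*=-\frac{\alpha^3}{4k^2}\int_0^k\!d\omega\int\frac{d\Omega_n}{4\pi}\Imag\Big\langle
V^0_{if}\,[V_{fn}V_{ni}]_\omega+V^0_{ni}\,[V_{if}V_{fn}]_\omega
+V^0_{fn}\,[V_{if}V_{ni}]_\omega\Big\rangle_N .
\label{factor}
\end{equation}
With $k'=k-\omega$, the three terms have $(k_f,k_n)=(k,k')$, $(k',k)$ and $(k',k')$. The first
corrects the $N$ and $\Delta$ peaks. The other two give the spectrum at energy loss $\omega$.

Equation~(\ref{factor}) is the entire NLO contribution of $N^*$ and meson-baryon states. It does not
assume narrow resonances. The currents between excited states have been replaced by the nucleon
isovector magnetic form factor.

The remaining input $[V'V]_\omega$ is the absorptive virtual Compton amplitude within the ground
multiplet. Two currents carry isospin $I\le2$ and $I_3=0$, so this amplitude is a polynomial of at
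most second degree in $\bm X$. Its $I=0,1$ parts are fixed by the proton and neutron amplitudes, and
its $I=2$ part by the $N\to\Delta$ amplitude.

\section{Results}
\label{sec:results}

\subsection{Evaluation and validation}

Every product of three dipole vertices reduces to three kernels. With $(k_i,k_f,k_n)=(p,p',r)$, they
are
\begin{equation}
\begin{pmatrix}K_1\\K_2\\K_3\end{pmatrix}(p,p',r)=\Imag\int\frac{d\Omega_n}{4\pi}\,F
\begin{pmatrix}
(\bm e_N\cdot\w_{if})(\w_{fn}\cdot\w_{ni})\\
(\bm e_N\cdot\w_{fn})(\w_{if}\cdot\w_{ni})\\
(\bm e_N\cdot\w_{ni})(\w_{if}\cdot\w_{fn})
\end{pmatrix}.
\end{equation}
The form factor belongs to the step $i\to n$, so $F=F(4pru)$ with $u=|\br{in}|^2$. A form factor on
the step $n\to f$ is handled by exchanging $p\leftrightarrow p'$ and $K_2\leftrightarrow K_3$. This
follows from complex conjugation and $i\leftrightarrow f$. Appendix~\ref{app:int} shows that
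\begin{equation}
K_j=\frac2s\left[\frac{c}{s^2}\int_0^{s^2}\!du\,F\,P_j^<
-\frac1c\int_{s^2}^1\frac{du}{u}\,F\,P_j^>\right],
\label{K}
\end{equation}
with the polynomials
\begin{align}
P_1^<&=-s^2p'r(p+p'),\nonumber\\
P_1^>&=(p+p')\left[r^2+c^2pp'+ur(p+c^2p')\right],\nonumber\\
P_2^<&=r\left[p(p+ur+s^2p')+s^2(2-u)p'r+(1+s^2)p'^2\right],\nonumber\\
P_2^>&=p(p+ur+s^2p')(p'+ur)+p'r\left[(1-u)^2r+s^2u(2-u)r+s^2up'\right],\nonumber\\
P_3^<&=r\left[p^2+p'^2+ur(p-s^2p')\right],\nonumber\\
P_3^>&=p'(p+ur)(p'+s^2p+c^2ur)+(1-u)^2pr^2 .
\label{P}
\end{align}
For $F=1$ the integrals give $K_2(p,p',r)=K_3(p',p,r)$ and
\begin{align}
K_1&=-\frac{2c}{s}(p+p')\left[r(p+p')+\ell\,(c^2pp'+r^2)\right],\nonumber\\
K_3&=\frac cs\left[2pr(p-p')+r^2(3p-p')-2\ell\,p\,(p'^2+s^2pp'+r^2)\right].
\label{Kclosed}
\end{align}
The sum $K_1+K_2+K_3$ is denoted by $K_\Sigma$.

These kernels can be checked against Appendix D of Ref.~\cite{GWW2}. The spin algebra selects $K_1$
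for a final nucleon. For a final $\Delta$ it selects $K_3+\frac12(K_2-K_1)$ if the intermediate
state is $N$, and $4K_2-K_1-K_3$ if it is $\Delta$. For example, at $(k,k_\Delta,k)$,
\begin{equation}
K_3+\tfrac12(K_2-K_1)=\frac{ck}{2s}\left\{11k^2-kk_\Delta+4k_\Delta^2
-2\ell\left[k^2+3s^2kk_\Delta+(2-\cos\theta)k_\Delta^2\right]\right\}.
\end{equation}
The energy and angular dependence of the purely magnetic terms of all four channels is reproduced in
this way. The expressions printed there must be multiplied by $-\sin\theta$ to match the present
convention. They are coefficients of $\bm a\cdot(\bm n_f\times\bm n_i)$, with the orientation used in
Ref.~\cite{GWW1}.

\subsection{Dipole excitations}

For $E1$ or $M1$ modes with transition moment $\bm d$, the large-$N_c$ response has the form
\begin{equation}
[d^jd^l]_\omega=A(\omega)\,\delta^{jl}+B(\omega)\,X^jX^l+iB'(\omega)\,\epsilon^{jlm}X^m .
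\end{equation}
The transition moments are taken to be constant over the range $0\le Q^2\le4kk'$ that they probe.
This is accurate near the threshold of the level. The elastic form factor $F$ remains arbitrary.

Put $\kappa=\eta k'$, with $\eta=1$ for $M1$ and $\eta=-1$ for $E1$. By Eq.~(\ref{Xav}) the term $B'$
drops out of Eq.~(\ref{factor}). Each ordering gives $\mathcal K_j=AK_j+\frac15BK_\Sigma$, where $j$
is the position of the classical vertex. The correction to the sum of the $N$ and $\Delta$ peaks is
\begin{equation}
\sigma_N^*\big|_{N+\Delta}=-\frac{\alpha^3\tau\mu_V}{k}\frac cs\,F(4k^2s^2)\int_0^k\!d\omega
\left\{A\left[2k\kappa+\ell(c^2k^2+\kappa^2)\right]
+\frac B5\left[2k\kappa-\kappa^2+2\ell(k^2+\kappa^2)\right]\right\}.
\label{dip1}
\end{equation}
The spectrum of excited final states is
\begin{equation}
\frac{d\sigma_N^*}{d\omega}=\frac{\alpha^3\tau\mu_V}{4k^2}
\left[\mathcal K_3(k,\kappa,k)+\eta\,\mathcal K_3(\kappa,k,\kappa)\right],\qquad
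\frac{d\sigma_U}{d\omega}=\frac{\alpha^2}{2k^2s^2}\Big(A+\frac B3\Big)(k^2+\kappa^2+2s^2k\kappa).
\label{dip2}
\end{equation}

The asymmetry at fixed $\omega$ is $\ord{\alpha N_c}$, the same order as on the $N$ and $\Delta$
peaks. It depends on the structure of the excitation only through $\eta$ and $B/A$. For an isotropic
response, $B=0$, as given by the spin-independent $E1$ operator of the quark model, it has no free
parameter. For $k'\ll k$ it becomes
\begin{equation}
A_N=\alpha\tau\mu_Vk\left[\frac cs\int_0^{s^2}\!du\,(1+u)F(4k^2u)
-\frac sc\int_{s^2}^1\!du\,\frac{(1-u)^2}{u}F(4k^2u)\right].
\end{equation}
As an illustration, take $F=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$, $k=0.5$ GeV and $\theta=90^\circ$. The
bracket is $0.354-0.020$, so $A_N\simeq1.5\times10^{-3}\,\tau$.

\subsection{Thresholds and the $\pi N$ continuum}

Consider a dipole level that has just opened, with the nucleon as the only other state. No
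large-$N_c$ relation is needed in this case. On nucleon states the strength of the level is
\begin{equation}
\sum_\nu d^j|\nu\rangle\langle\nu|d^l=R_0\,\delta^{jl}+iR_1\,\epsilon^{jlm}\sigma^m .
\end{equation}
For $k'\to0$ the photons that excite and de-excite the level are real \cite{PV,GWW2}, and $E1$ and
$M1$ levels behave alike.

The term in which both $f$ and $n$ are excited vanishes in this limit. Its magnetic vertex is
proportional to $k'$. Its charge vertex is spin independent and leaves the factor
$2(R_0-R_1\bm\sigma\cdot\bm n_i)$, which has no normal component.

The magnetic parts of the other two terms are $R_0K_1(k,k,0)$ and $[R_0K_3-R_1(K_2-K_1)](k,0,k)$.
The charge parts follow from Eq.~(\ref{cross}). With $G_E(u)$ and $\mu(u)=G_M/2m_N$ taken at
$Q^2=4k^2u$, the contributions to the elastic and inelastic cross sections are
\begin{align}
\delta\sigma_N^{\rm el}&=\frac{\alpha^3c^3\ell}{2s}\left[R_1G_E(s^2)-2kR_0\,\mu(s^2)\right],
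\nonumber\\
\delta\sigma_N^{\rm in}&=\frac{\alpha^3}{2s}\bigg\{(R_0-R_1)\frac{kc}{s^2}\int_0^{s^2}\!du\,(1+u)\mu(u)
\nonumber\\
&\qquad\quad+\frac1c\int_{s^2}^1\!du\,\frac{1-u}{u}
\Big[R_1G_E(u)-k\mu(u)\big((1-u)R_0+(1+u)R_1\big)\Big]\bigg\}.
\label{thr}
\end{align}
For the $\Delta$ at $N_c=3$, $R_0=-2R_1=\frac{32}{25}\mu_V^2$. With constant form factors,
Eq.~(\ref{thr}) then agrees with the threshold limit of Ref.~\cite{GWW2}, including the charge terms
and the normalization.

At the pion threshold the $S$ wave dominates. It has $\bm d\propto\bm\sigma$, so $R_0=R_1\equiv R$.
The Kroll-Ruderman amplitude \cite{KR} gives the photoabsorption cross section
$\sigma_{\rm abs}=\alpha g_A^2v_\pi/2F_\pi^2$, where $v_\pi$ is the pion velocity. Hence
\begin{equation}
R=\frac1{4\pi^2\alpha}\int_{m_\pi}^k\frac{d\omega}{\omega}\,\sigma_{\rm abs}
\simeq\frac{g_A^2\,v^3}{24\pi^2F_\pi^2},\qquad v=\sqrt{1-m_\pi^2/k^2}.
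\end{equation}
With $H(u)=G_E(u)-2k\mu(u)$, and up to relative corrections $\ord{v}$,
\begin{equation}
\delta\sigma_N^{\pi N}=\frac{\alpha^3R}{2s}\left[c^3\ell\,H(s^2)
+\frac1c\int_{s^2}^1\!du\,\frac{1-u}{u}H(u)\right].
\label{pion}
\end{equation}
The first term is elastic, and the second comes from $\pi N$ final states.

At LO in $\xi$ the form factors are constant, and the nucleon term is
$\sigma_N^{NN}=\alpha^3\mu^2H(c/2s)[(1+c^2)\ell+2]$ \cite{GWW2}. Therefore
\begin{equation}
\frac{\delta\sigma_N^{\pi N}}{\sigma_N^{NN}}
=\frac{g_A^2\,v^3}{24\pi^2F_\pi^2\mu^2}\;\frac{(1+c^2)\ell-1}{(1+c^2)\ell+2}.
\label{ratio}
\end{equation}
The quantities $g_A$, $\mu$ and $F_\pi^2$ are all $\ord{N_c}$, and $v$ is $\ord{\xi^0}$. The ratio is
thus $\ord{\xi}$, whereas Ref.~\cite{GWW2} estimates a suppression of at least $\ord{\xi^2}$. The
reason is that the Kroll-Ruderman vertex contains $[I^3,G^{ja}]=\ord{N_c}$, a commutator with no
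large-$N_c$ cancellation.

For $g_A=1.27$ and $F_\pi=92.4$ MeV, the first factor in Eq.~(\ref{ratio}) is $0.36\,v^3$ for the
proton and $0.77\,v^3$ for the neutron. The second factor is $0.61$ at $30^\circ$ and $0.26$ at
$90^\circ$.

\subsection{Size of real photon emission}

Equation~(\ref{C}) simplifies at both ends of the energy range. For $\bm q'=k(\bm n_a-\bm n_b)$, the
fields are related to the elastic nucleon vertex $V^N$ by
\begin{equation}
\be_a\cdot\bm{\mathcal F}_-=-\frac{\br{ab}}{2k}V^N_{ba},\qquad
\be_b^*\cdot\bm{\mathcal F}_+=-\frac{\br{ab}^*}{2k}V^N_{ba}.
\label{FV}
\end{equation}

In regime III one has $\omega\ll k$. By Eq.~(\ref{FV}) the term of $C_{fi}$ linear in $\omega$ is
proportional to $\bm I-\bm I^*$, where $\bm I=\int(d\Omega_g/4\pi)\,\be_g/(\br{ig}\br{gf})$. This
vector is real (Appendix~\ref{app:int}). Emission from the $\Delta$ is therefore suppressed by
$\omega^2/k^2=\ord{N_c^{-2}}$, one power more than the bound given in Ref.~\cite{GWW2}.

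At the $\Delta$ threshold one has $k_f\to0$ and $\bm q'\to k(\bm n_i-\bm n_g)$.
Equations~(\ref{w}) and (\ref{FV}) then give
\begin{equation}
C_{fi}\to k\int\frac{d\Omega_g}{4\pi}\frac{\bm\mu_{\Delta N}\cdot\be_g}{\br{gf}}V^N_{gi}
=-\int\frac{d\Omega_n}{4\pi}V_{fn}V^N_{ni}.
\end{equation}
The limit is not uniform at $\bm n_g=\bm n_i$, but that region only adds a multiple of
$\bm\mu_{\Delta N}\cdot\be_i$, which gives no normal spin dependence. The three-particle cut thus
cancels the two-particle cut, and $\sigma_N^\gamma=\delta\sigma_N^{\rm in}$ for arbitrary form
factors. For constant form factors,
\begin{equation}
\sigma_N^\gamma\big|_{\rm thr}=-\frac{8}{25}\,\alpha^3\mu_V^2\,\frac cs
\left[G_E\,(\ell-1)+k\mu\left(\ell-\tfrac{11}2\right)\right].
\end{equation}

At the threshold of a narrow $\Delta$, the whole inelastic spin dependence is therefore carried by
$e\gamma N$ events, and the TPE asymmetry of the photon-free channel vanishes. In regime II real
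emission is a LO effect, and only Eq.~(\ref{master}) removes it from the inclusive result.

\subsection{Recoil term and final result}
\label{sec:recoil}

In the CM frame of regime III the baryon moves with mean velocity $-k(\bm n_a+\bm n_b)/2m_N$. Its
magnetic current is $\ord{N_c}$, so the boost induces a charge density $\ord{N_c^0}$. This term is
noted but dropped in Ref.~\cite{GWW2}. It adds $(k/m_N)(\w_{ba}-2k\bm j_{ba})$ to $\w_{ba}$. The
normalization in Eq.~(\ref{V}) supplies a factor $1-k/m_N$, and Wigner rotations are of second order
in the velocity. The net effect is
\begin{equation}
\w_{ba}\to\w_{ba}-\frac{2k^2}{m_N}\,\bm j_{ba}.
\label{recoilvertex}
\end{equation}
For $F=1$, Eqs.~(\ref{Xav}), (\ref{Kclosed}) and (\ref{insert}) give the isovector magnetic cross
section, summed over $N$ and $\Delta$:
\begin{equation}
\sigma_N=-\frac95\,\alpha^3\tau\mu_V^3\,k\,\frac cs
\left\{(1+4\ell)\Big(1-\frac{3k}{m_N}\Big)
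+\frac{k}{m_N}\Big[\big(8+(1+c^2)^2\big)\ell-11-3s^2\Big]\right\}.
\label{recoil}
\end{equation}
The first term is contained in Ref.~\cite{GWW2}. The second, denoted $\sigma_N^{\rm rec}$, is due to
the induced charge. Relative to LO it is $0.26\,k/m_N$ at $90^\circ$ and approaches $-k/m_N$ at
backward angles.

The complete inclusive result in regime III is
\begin{equation}
\sigma_N=\sigma_N^{N\Delta}+\sigma_N^{\rm rec}+\sigma_N^Q+\sigma_N^*+\ord{\alpha^3N_c}.
\label{final}
\end{equation}
The first term is the result of Ref.~\cite{GWW2} and is $\ord{\alpha^3N_c^3}$. The next three are
$\ord{\alpha^3N_c^2}$. The term $\sigma_N^Q$ is Eq.~(\ref{master}) with two vertices $V^0$ and one
quadrupole vertex from Eq.~(\ref{ground}), summed over its three positions. The term $\sigma_N^*$ is
Eq.~(\ref{factor}). No real emission term is to be added.

\section{Discussion}
\label{sec:disc}

For experiments that detect only the electron, the sum over two-particle cuts is the complete
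$\ord{\alpha^3}$ TSSA at any energy. Adding a bremsstrahlung asymmetry to that sum would be an
error. At the $\Delta$ threshold it would double the inelastic term.

An experiment that rejects photons, or tags the $\Delta$ by its pion, measures a different quantity.
Its TPE part is given by Eqs.~(\ref{split}) and (\ref{C}), and it differs from the inclusive result at
LO in regime II. The emitted photon has energy $m_\Delta-m_N$, so the two classes of events can be
separated.

Equation~(\ref{final}) completes the NLO cross section of regime III, given the standard counting
Eq.~(\ref{counting}). It also extends the prediction to final states above the $\Delta$, where a
measurement would test whether excited baryons share the leading magnetization of the ground state.

Several evaluations are not carried out here. Numerical predictions over the whole resonance region
require the response $[V'V]_\omega$ from data or a model, including higher multipoles and transition
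form factors. The quadrupole term has been specified but not integrated. In regimes I and II the
$\pi N$ term has been computed only near its threshold. That suffices to establish its order, but a
full NLO prediction there needs the continuum at all open energies, including its interference with
the $\Delta$ pole. Until then, the truncation error of the $N$ and $\Delta$ calculation should be
counted as first order in $1/N_c$ in all three regimes.

\appendix

\section{Angular integrals}
\label{app:int}

Take $\hat{\bm z}=\bm n_i$ and $\hat{\bm y}=\bm e_N$. The spinors are $\chi_i=(1,0)$, $\chi_f=(c,s)$
and $\chi_n=(\zeta,\beta)$, with $\zeta=\sqrt{1-u}$ and $\beta=\sqrt u\,e^{i\phi}$. Then
$d\Omega_n/4\pi=du\,d\phi/2\pi$, and
\begin{equation}
\br{in}=\beta,\qquad \br{nf}=\zeta s-\beta c\equiv D,\qquad
\be_n=\zeta^2\be_i-2\zeta\beta\,\hat{\bm z}-\beta^2\be_i^* .
\end{equation}
With $\Gamma=c\zeta+s\beta$, the factors in the kernels are
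\begin{align}
\bm e_N\cdot\w_{if}&=-\frac is(p+p'),&
\w_{fn}\cdot\w_{ni}&=-2\left[\frac{pr\beta}{D}+\frac{r^2}{D\beta^*}
+\frac{c^2pp'}{D^*\beta}+\frac{p'rD^*}{\beta^*}\right],\nonumber\\
\bm e_N\cdot\w_{fn}&=i\left[\frac{r(\zeta^2+\beta^2)}{D}+\frac{p'}{D^*}\right],&
\w_{if}\cdot\w_{ni}&=\frac2s\left[\frac{p(p+ur+s^2p')}{\beta}
+\frac{p'r\,\Gamma^{*2}}{\beta^*}\right],\nonumber\\
\bm e_N\cdot\w_{ni}&=i\left[\frac{p+ur}{\beta}+\frac{r\zeta^2}{\beta^*}\right],&
\w_{if}\cdot\w_{fn}&=\frac2s\left[\frac{pr\zeta^2}{D}+\frac{p'(p'+s^2p)}{D^*}+p'rD\right].
\label{factors}
\end{align}
All singularities are integrable. The factor $1/D$ is a geometric series in $\beta$ for $u<s^2$, and
in $1/\beta$ for $u>s^2$. Denote the $\phi$ average by a bar, and list its values in these two regions
as a pair. Then
\begin{equation}
\overline{\beta^{-m}/D}=\left(\frac{c^m}{(\zeta s)^{m+1}},\,0\right)\quad(m\ge0),\qquad
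\overline{\beta^{m}/D}=\left(0,\,-\frac{(\zeta s)^{m-1}}{c^m}\right)\quad(m\ge1).
\label{rule}
\end{equation}
With $\beta^*=u/\beta$, this gives
\begin{align}
\overline{\frac1{\beta D}}&=\Big(\frac{c}{\zeta^2s^2},0\Big),\qquad
\overline{\frac1{\beta^*D}}=\Big(0,-\frac1{uc}\Big),\qquad
\overline{\frac D\beta}=(-c,-c),\qquad \overline{\frac D{\beta^*}}=(0,0),\nonumber\\
\overline{\frac{\zeta^2+\beta^2}{\beta D}}&=\Big(\frac c{s^2},-\frac1c\Big),\qquad
\overline{\frac{\Gamma^2}{\beta D}}=\Big(\frac{c(1+s^2)}{s^2},-\frac{s^2}c\Big),\nonumber\\
\overline{\frac{(\zeta^2+\beta^2)\Gamma^{*2}}{\beta^*D}}
&=\Big(c(2-u),\,-\frac{(1-u)^2+s^2u(2-u)}{uc}\Big).
\end{align}
The complex conjugate expressions have the same averages. Multiplying out each row of
Eq.~(\ref{factors}) now yields Eqs.~(\ref{K}) and (\ref{P}). The same rule gives
$\bm I=c(\be_i+\be_i^*)-2s\hat{\bm z}$, which is real.

The charge vertices in Eq.~(\ref{thr}) are $G_Ec/s^2$ and $G_E\zeta/u$. They multiply $iR_1$ times,
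respectively,
\begin{equation}
\overline{\bm e_N\cdot(\w_{fn}\times\w_{ni})}\,\Big|_{(k,k,0)}=\Big(0,-\frac{2k^2s}{u}\Big),\qquad
\overline{\bm e_N\cdot(\w_{if}\times\w_{fn})}\,\Big|_{(k,0,k)}=\Big(0,-\frac{2k^2\zeta}{sc}\Big).
\label{cross}
\end{equation}

For the recoil term set $p=p'=r=1$, where $K_\Sigma=-(4c/s)(1+4\ell)$. The current
$\bm j_{ni}=\zeta\hat{\bm z}+\beta^*\be_i$ has
\begin{equation}
\bm e_N\cdot\bm j_{ni}=\frac{iu}\beta,\qquad
\w_{fn}\cdot\bm j_{ni}=2c-\frac{2\beta}D,\qquad
\w_{if}\cdot\bm j_{ni}=\frac2s\left[\frac{(1+s^2)u}{\beta}+cs\zeta\right].
\end{equation}
Replacing $\w_{ni}$ by $\bm j_{ni}$ therefore gives $(K_1,K_2,K_3)=-(c/s)(8,\,3,\,3+s^2)$. Replacing
$\w_{fn}$ gives the same sum, by the symmetry $i\leftrightarrow f$. For the third replacement use
$\bm j_{if}=\frac12\w_{if}+i(c^2/s)\bm e_N$, together with
\begin{equation}
\int\frac{d\Omega_n}{4\pi}\,\w_{fn}\cdot\w_{ni}=2c\left[2+(1+c^2)\ell\right],\qquad
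\int\frac{d\Omega_n}{4\pi}(\bm e_N\cdot\w_{fn})(\bm e_N\cdot\w_{ni})=c\ell+\frac{\ell-1}{c}.
\end{equation}
It gives $K_\Sigma=-2cs[2+(3+c^2)\ell]$. The three replacements add up to
\begin{equation}
\sum K_\Sigma\big|_{\w\to\bm j}=-\frac{2c}{s}\left[14+3s^2+s^2(3+c^2)\ell\right].
\label{insert}
\end{equation}

\section{Radiative amplitude and three-particle cut}
\label{app:BH}

The calculation follows the usual helicity method for bremsstrahlung \cite{Berends}. The electron
propagator is $(E+\bm\sigma\cdot\bm p)/(E^2-\bm p^2)$, where the Pauli matrices now act on the
electron. The static nucleon supplies the potential $U_0=-e^2(\rho-\bm\sigma\cdot\bm J)/\bm q'^2$.
The vertices for emitting a photon of helicity $\pm$ are
$U_+=(e/\sqrt\omega)\,\tilde\chi_g\chi_g^\dagger$ and $U_-=U_+^\dagger$. For emission before and
after the scattering, the propagators are
\begin{equation}
-\frac{k\chi_i\chi_i^\dagger-\omega\chi_g\chi_g^\dagger}{2k\omega|\br{ig}|^2},\qquad
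\frac{k_f\chi_f\chi_f^\dagger+\omega\chi_g\chi_g^\dagger}{2k_f\omega|\br{gf}|^2}.
\end{equation}
The two diagrams are combined with the identities
\begin{equation}
(\chi_g^\dagger\chi_f)\br{gi}-(\chi_g^\dagger\chi_i)\br{gf}=\br{fi},\qquad
k\chi_i\chi_i^\dagger-k_f\chi_f\chi_f^\dagger-\omega\chi_g\chi_g^\dagger
=\tfrac12\bm\sigma\cdot\bm q' .
\end{equation}
The Bethe-Heitler amplitudes become
\begin{align}
T_+&=-\frac{e\,\tilde\chi_i^\dagger(\bm\sigma\cdot\bm q')U_0\chi_i}{4\omega^{3/2}k_f\br{ig}\br{gf}}
=\frac{e^3\,\be_i\cdot\bm{\mathcal F}_-}{4\omega^{3/2}k_f\br{ig}\br{gf}},\nonumber\\
T_-&=-\frac{e\,\chi_f^\dagger U_0(\bm\sigma\cdot\bm q')\tilde\chi_f}{4\omega^{3/2}k\,\br{ig}^*\br{gf}^*}
=\frac{e^3\,\be_f^*\cdot\bm{\mathcal F}_+}{4\omega^{3/2}k\,\br{ig}^*\br{gf}^*}.
\end{align}
The absorption $\gamma N\to\Delta$ has the matrix elements
$h_+=-\frac12e\sqrt\omega\,\bm\mu_{\Delta N}\cdot\be_g$ and
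$h_-=\frac12e\sqrt\omega\,\bm\mu_{\Delta N}\cdot\be_g^*$. The three-particle cut is then
\begin{equation}
-i\pi\omega^2\int\frac{d\Omega_g}{(2\pi)^3}\,(h_+T_++h_-T_-)=-\frac{i\pi\alpha^2}{2kk_f}\,C_{fi},
\end{equation}
with $C_{fi}$ as in Eq.~(\ref{C}).

In this normalization the OPE matrix element is $-\pi\alpha V_{ba}/(k_ak_b)$. The two-particle cut
has the same form as above, with $\int(d\Omega_n/4\pi)V_{fn}V_{ni}$ in place of $C_{fi}$. The
three-particle cut therefore adds $-(\alpha^3/4k^2)\Imag\br{V_{if}C_{fi}}_N$ to the photon-free
cross section. By Eq.~(\ref{split}), real emission contributes the opposite amount.

\end{document}
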